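# False discovery rate of power-enhanced multiple decision functions without a size condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The false discovery rate (FDR) theorem of Peña, Habiger and Wu for their power-enhanced step-up procedure assumes that the individual tests have nearly equal sizes. This assumption is removed. At nominal level $q$ and with independent data, the worst-case FDR over all numbers of tests and all receiver operating characteristic (ROC) functions is shown to be $q+\Theta(q^2)$. When the false nulls may be dependent, the excess over $q$ is $O(q^2\log^2(1/q))$ but is not $O(q^2)$. Arbitrary size allocations are also treated; these cover misspecified ROC functions and the Benjamini–Hochberg procedure with independent compound $p$-values. The worst-case inflation factor there is shown to lie between $1.3$ and $1.6$, improving the bounds $7/6$ and $1.93$ of Barber and Samworth. Under the global null the worst-case FDR is $q+q^2/2+O(q^3)$. Finally, a square-root correction of the total size gives control at level $q$, and no correction of smaller order does.

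*AMS subject classifications.* Primary 62J15; secondary 62F03, 60E15.

*Key words and phrases.* Benjamini–Hochberg procedure, compound $p$-values, false discovery rate, multiple decision function, Poisson comparison, ROC function.

## 1. Introduction and motivation

When many hypotheses are tested together, the tests seldom have the same power, and it pays to run them at different sizes. Peña, Habiger and Wu [11] allocated sizes so as to maximize total power under a family-wise error rate (FWER) constraint. From this allocation they built a step-up multiple decision function (MDF) $\delta_F^*(q)$, which reduces to the Benjamini–Hochberg (BH) procedure [3] when the ROC functions coincide.

Their Theorem 7.1 asserts FDR control under a condition on the sizes. If every pattern of true and false nulls is possible among the $M$ tests, the condition says that no size exceeds $M/(M-1)$ times the average. It therefore excludes the unequal allocations for which the procedure was designed.

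Step-up procedures with unequal sizes can exceed their nominal level. Roquain and van de Wiel [12] gave an example with two tests. They, and later Döhler, Durand and Roquain [4], restored control by corrections involving the individual sizes. The uncorrected procedure is BH applied to compound $p$-values, which are valid only on average over the true nulls [1, 10]. For these, under independence, Barber and Samworth [2] proved that the FDR is at most $1.93q$ and can be as large as $7q/6$. Under the global null they placed the worst case between $q+q^2/4$ and $q+2q^2$. These are the best general bounds we know of, and they are the ones quoted in current work [9, 14].

Our main goal is to find out how much FDR control is lost when the size condition is dropped. In the model of [11], we show that the factor $1.93$ can be replaced by one that tends to $1$ as $q\to0$, uniformly in $M$ and in the ROC functions. For independent data we find the exact order of the excess. The reason is that an optimal allocation gives a large size to one test only when no test has much power left to gain per unit of size. For arbitrary allocations we improve all four bounds of [2], and we give a corrected procedure whose relative loss of size vanishes as the number of discoveries grows.

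Section 2 describes the setting, and Section 3 presents two probability inequalities. Section 4 treats arbitrary sizes and Section 5 treats optimal sizes. Section 6 discusses restrictions and connections, and Section 7 summarizes. All proofs are in the Supplement at the end.

## 2. Mathematical setting

For $m\in\mathcal M=\{1,\dots,M\}$, an observation $X_m$ is used to test a simple null $H_{m0}$ against a simple alternative $H_{m1}$, one of which is true. Let $\mathcal M_0$ and $\mathcal M_1$ index the true and the false nulls. Independent auxiliary randomizers are regarded as part of the $X_m$'s. The following condition is assumed throughout.

**Condition (I).** The variables indexed by $\mathcal M_0$ are mutually independent, and they are independent of the collection indexed by $\mathcal M_1$.

Let $\delta_m(\eta)\in\{0,1\}$ be the most powerful test of size $\eta$ based on $X_m$. It is nondecreasing and right-continuous in $\eta$, with $\delta_m(0)=0$. Its power $\rho_m(\eta)$, the ROC function, is continuous, concave and nondecreasing. The optimal size vector at weak FWER level $\alpha$ is

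$$
\boldsymbol\eta(\alpha)=\arg\max\Big\{\sum_m\rho_m(\eta_m):\ \prod_m(1-\eta_m)\ge1-\alpha\Big\}.\tag{2.1}
$$

As in [11], each $\eta_m(\cdot)$ is taken to be continuous and nondecreasing, running from $0$ to $1$. For $q\in(0,1)$, the MDF $\delta_F^*(q)$ uses the sizes $\boldsymbol\eta(\alpha^*)$, where

$$
\alpha^*=\sup\Big\{\alpha:\ \sum_m\eta_m(\alpha)\le q\sum_m\delta_m(\eta_m(\alpha))\Big\}.\tag{2.2}
$$

It is convenient to describe this rule in discrete time.

**Definition 2.1.** Let $T_m\in\{1,\dots,M,\infty\}$, $m\in\mathcal M$, be random *entry times*. Put $N_j(k)=\#\{m\in\mathcal M_j:T_m\le k\}$ for $j=0,1$, and

$$
N=N_0+N_1,\qquad R=\max\{0\le k\le M:N(k)\ge k\}.
$$

The *step-up MDF* rejects $H_{m0}$ when $T_m\le R$. It makes $N(R)=R$ rejections. Its false discovery proportion is $\mathrm{FDP}=N_0(R)/R$, with $0/0=0$, and $\mathrm{FDR}=E(\mathrm{FDP})$.

Let $\alpha_k$ be the largest $\alpha$ with $\sum_m\eta_m(\alpha)=qk$, and set

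$$
\eta_{m,k}=\eta_m(\alpha_k),\qquad T_m=\min\{1\le k\le M:\delta_m(\eta_{m,k})=1\},
$$

with $\min\emptyset=\infty$. If $\alpha$ is feasible in (2.2) and gives $k$ rejections, then $\alpha\le\alpha_k$ and $k\le R$. Since $\alpha_R$ is feasible, $\alpha^*=\alpha_R$. Thus $\delta_F^*(q)$ is a step-up MDF, and it satisfies

$$
EN_0(k)\le qk,\qquad k=1,\dots,M.\tag{2.3}
$$

Inequality (2.3) does not need the sizes to be optimal or the alternatives to be correctly specified. It also holds for BH applied to compound $p$-values, which are defined by $\sum_{m\in\mathcal M_0}P(p_m\le t)\le Mt$ for all $t$. There one takes $T_m=\min\{1\le k\le M:p_m\le qk/M\}$.

## 3. Revisiting sums of Bernoulli variables

The first inequality limits what a step-up MDF can gain by stopping at exactly $k$ false discoveries. Define

$$
\epsilon_2=\frac27,\qquad \epsilon_3=\frac17,\qquad \epsilon_k=\frac{17}{(k+1)(k+2)(k+3)}\quad(k\ge4).
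$$

Let $c_1=1$, $c_2=4-2\sqrt2$ and $c_k=c_{k-1}+\epsilon_k$ for $k\ge3$. Then

$$
c_k\uparrow4-2\sqrt2+\frac17+\frac{17}{60}=1.5977\ldots<\frac85 .
$$

**Proposition 3.1.** *Let $V$ be a finite sum of independent Bernoulli variables, with mean $t>0$. For every $k\ge2$,*

$$
(k/t-c_{k-1})\,P(V=k)\le\epsilon_k\,P(V\le k).
$$

The second is a pathwise version of the classical convex comparison of Bernoulli sums with Poisson variables; compare [8]. Here and below, $\Pi$ is a unit-rate Poisson process.

**Proposition 3.2.** *Let $V(k)=\sum_iI\{T_i\le k\}$ for finitely many independent $T_i\in\{1,2,\dots,\infty\}$. Let $\mathcal K$ be a finite nonempty set of positive integers, with $EV(k)\le u_k$ for $k\in\mathcal K$. For all real $b_k$ and every convex nondecreasing $g\ge0$,*

$$
Eg\Big(\max_{k\in\mathcal K}\{V(k)-b_k\}\Big)\le Eg\Big(\max_{k\in\mathcal K}\{\Pi(u_k)-b_k\}\Big).
$$

## 4. FDR control with arbitrary sizes

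In this section the entry times are arbitrary, subject to Condition (I).

### 4.1. The inflation factor

We state the bound in a localized form, which is needed in Section 4.3.

**Theorem 4.1.** *Let $0\le K\le M$. If $EN_0(k)\le qk$ for $k\le K$, then*

$$
E(\mathrm{FDP};\,R\le K)\le\tfrac85\,q\,P(R\le K).
$$

*In particular, (2.3) implies $\mathrm{FDR}\le1.6q$.*

**Proposition 4.1.** *There are arbitrarily small $q$ and independent entry times satisfying (2.3) for which $\mathrm{FDR}>1.3q$. They arise from independent compound $p$-values.*

### 4.2. The global null and the tail of the FDP

When all nulls are true, the inflation can be determined to second order. The same argument bounds the tail of the FDP in every configuration.

**Theorem 4.2.** *Let $\beta(y)=y+y^2/\{2(1-y)\}$. Under (2.3),*

$$
P(\mathrm{FDP}\ge\gamma)\le\beta(q/\gamma),\qquad q<\gamma\le1.
$$

*In particular, if $\mathcal M_0=\mathcal M$, then $\mathrm{FDR}\le q+q^2/\{2(1-q)\}$.*

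Theorem 5.2(i) below shows that the coefficient $1/2$ of $q^2$ cannot be lowered, even for $\delta_F^*(q)$.

### 4.3. Control at the nominal level

Dividing $q$ by $1.6$ restores control, but it gives up a fixed fraction of the total size. When there are many discoveries, much less is needed. Let

$$
\psi(s)=\max\{3s/5,\ s-3\sqrt s\},\qquad s\ge0.
$$

**Theorem 4.3.** (i) *If $EN_0(k)\le\psi(qk)$ for all $k$, then $\mathrm{FDR}\le q$.*

(ii) *For every fixed $q\in(0,1)$, part* (i) *becomes false if $\psi$ is replaced by any nonnegative nondecreasing function equal to $s-o(\sqrt s)$ as $s\to\infty$.*

To apply part (i) to $\delta_F^*$, replace the right-hand side of the inequality in (2.2) by $\psi(q\sum_m\delta_m(\eta_m(\alpha)))$. For compound $p$-values, use the critical values $\psi(qk)/M$.

## 5. FDR control with optimal sizes

We return to $\delta_F^*(q)$, with the sizes (2.1) computed from the true ROC functions. The example behind Proposition 4.1 combines tests of large size with bursts of entries by false nulls. Optimality prevents the two from occurring together often. Write $s_k=\max_m\eta_{m,k}$.

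**Proposition 5.1.** *For $1\le k<M$, we have $E\{N_1(k+1)-N_1(k)\}\le q/s_k$.*

Combining this with Theorem 4.1 gives our main result on $\delta_F^*$.

**Theorem 5.1.** *There is an absolute constant $C$ such that, for all $q\in(0,1)$, all $M$, all ROC functions and all $\mathcal M_0$, the MDF $\delta_F^*(q)$ satisfies:*

(i) *$\mathrm{FDR}\le q+Cq^2$ if $X_1,\dots,X_M$ are independent;*

(ii) *$\mathrm{FDR}\le q+Cq^2\log^2(e/q)$ under Condition* (I) *alone.*

The next theorem shows that the order in (i) is exact, and that an unbounded factor in (ii) cannot be avoided.

**Theorem 5.2.** (i) *For $q\le1/5$, there are testing problems in which all nulls are true and $\delta_F^*(q)$ has $\mathrm{FDR}\ge q+q^2/2-q^3$. There is also one with $M=2$, both nulls true and $\mathrm{FDR}=q+q^2/4$.*

(ii) *There is $c>0$ such that, for all small $q$, some testing problem satisfying Condition* (I) *gives $\delta_F^*(q)$ an FDR of at least $q+cq^2\log\log(1/q)$.*

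## 6. Restrictions and connections

### 6.1. On the size condition

Theorem 7.1 of [11] assumes that

$$
|\mathcal M_0|\max_{m\in\mathcal M_0}\eta_m(\alpha)\le\sum_{m\in\mathcal M}\eta_m(\alpha)
$$

in every configuration other than the global null. It concludes that $\mathrm{FDR}\le q$ in all configurations. For $M=2$ the assumption always holds. Theorem 5.2(i) therefore shows that the global-null case of that conclusion needs a second-order term, as does the upper bound in Proposition 7.2 of [11]. Theorem 4.2 supplies such a term. Two-test examples for general sizes are already in [2, 12]; the point here is that the optimal sizes (2.1) can produce one.

### 6.2. Other corrections

The corrections in [4, 12] use the individual sizes. They can be milder than $\psi$ when all sizes remain small up to step $M$. Theorem 4.3 uses only the total size, so it also applies to compound $p$-values whose individual null distributions are unknown. Its critical values always exceed those of BH at level $q/1.93$.

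## 7. Summary and concluding remarks

Without the size condition, the power-enhanced MDF has worst-case FDR $q+\Theta(q^2)$ for independent data. For arbitrary sizes, the worst case under the global null is $q+q^2/2+O(q^3)$, and the correction needed for nominal control has exactly square-root order.

Some gaps remain. We have not determined the best inflation factor for arbitrary sizes, only that it lies in $(1.3,1.6)$. The logarithmic factors in Theorems 5.1(ii) and 5.2(ii) do not match. The constant produced by the proof of Theorem 5.1 is large, so at conventional levels the numerical guarantees to use are those of Section 4.

## Supplement: proofs

Besides Doob's maximal inequalities, we use four standard facts.

* **Hoeffding** [8, Corollary 2.1]. Among sums $V$ of $n$ independent Bernoulli variables with a given mean, the maximum of $Eg(V)$, for any $g$, is attained by a nonnegative integer plus a binomial variable.
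* **Efron** [5]. If $B$ is a vector of independent Bernoulli variables and $g$ is coordinatewise nonincreasing, then $E\{g(B)\mid\sum_iB_i=n\}$ is nonincreasing in $n$.
* **Harris** [7]. A nondecreasing and a nonincreasing bounded function of independent real variables have nonpositive covariance.
* **Chernoff's bound.** A sum of independent Bernoulli variables with mean at most $\mu\le y$ is at least $y$ with probability at most $(e\mu/y)^y$.

### S.1. Proof of Proposition 3.1

We use induction on $k$. Write $x=k/t$ and $c=c_{k-1}$. By Hoeffding's result we may take $V$ to be $a$ plus a binomial variable. We may also assume $x>c$ and $P(V=k)>0$. With $h=P(V=k\mid V\le k)$, we must show $(x-c)h\le\epsilon_k$.

*Step 1: $a\ge1$.* Here $1<t<k$. If $k=2$, then $h\le P(V\ge2)\le t-1$, and $(2/t-1)(t-1)\le3-2\sqrt2<\epsilon_2$.

For $k\ge3$, put $\kappa=(k-1)(\epsilon_{k-1}/\epsilon_k-1)$. This equals $2$ for $k=3$ and $39/17$ for $k=4$, and it lies in $(2,3)$ for $k\ge5$. In each case $(1+\kappa)^2\le4\kappa c$, so $x(x-1)\ge\kappa(x-c)$. Hence $x'=(k-1)/(t-1)$ satisfies

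$$
x'-c_{k-2}\ge x-c+\frac{x(x-1)}{k-x}\ge\frac{\epsilon_{k-1}}{\epsilon_k}(x-c).
$$

The induction hypothesis for $V-1$ gives $(x'-c_{k-2})h\le\epsilon_{k-1}$, which finishes this case.

*Step 2: the Poisson inequality.* Let $\pi_j(t)=e^{-t}t^j/j!$ and

$$
H_k(x)=\frac{P\{\Pi(t)\le k\}}{\pi_k(t)}=\sum_{d=0}^k\frac{k!}{(k-d)!}\Big(\frac xk\Big)^d .
$$

We claim that

$$
x-c\le\epsilon_kH_k(x)\qquad\text{for }x>c.\tag{S.1}
$$

The function $H_k$ is convex, and $xH_k'(x)=(k-t)H_k(x)+t$. For $k\le12$ it suffices to exhibit a tangent whose slope is at least $1/\epsilon_k$ and whose zero is at most $c$. The table gives such tangents, at $x_0=k/t_0$. The values $t_0$ are exact and the other entries are rounded; for $k=2$ the slope is exactly $7/2$.

| $k$ | $t_0$ | $H_k(x_0)$ | slope | $1/\epsilon_k$ | zero | $c_{k-1}$ |
|---|---|---|---|---|---|---|
| 2 | 0.8 | 6.625 | 3.50 | 3.50 | 0.607 | 1.000 |
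| 3 | 1.3 | 9.589 | 7.63 | 7.00 | 1.050 | 1.172 |
| 4 | 1.9 | 11.770 | 12.64 | 12.35 | 1.174 | 1.314 |
| 5 | 2.4 | 16.020 | 21.14 | 19.76 | 1.326 | 1.395 |
| 6 | 3.0 | 19.173 | 30.26 | 29.65 | 1.366 | 1.446 |
| 7 | 3.5 | 25.247 | 45.93 | 42.35 | 1.450 | 1.480 |
| 8 | 4.1 | 29.723 | 61.51 | 58.24 | 1.468 | 1.503 |
| 9 | 4.7 | 34.859 | 80.73 | 77.65 | 1.483 | 1.520 |
| 10 | 5.3 | 40.737 | 104.29 | 100.94 | 1.496 | 1.533 |
| 11 | 5.9 | 47.453 | 132.97 | 128.47 | 1.508 | 1.543 |
| 12 | 6.5 | 55.116 | 167.72 | 160.59 | 1.518 | 1.551 |

Now let $k\ge13$. We have $P\{\Pi(t)>k\}\le\pi_k(t)/(x-1)\le2\pi_k(t)$, and $c-2\epsilon_k\ge b:=1.547$. So it suffices to show $(x-b)\pi_k(t)\le\epsilon_k$. Write $t=k(1-v)/b$ with $0<v<1$. Then

$$
(1-v)^{k-1}\le e^{-(k-1)(v+v^2/2)}\le e^{-kv+1/(2k-2)}.
$$

Together with $k!\ge\sqrt{2\pi k}\,(k/e)^k$ and $\log b-1+1/b>0.0827$, this gives

$$
\begin{aligned}
(x-b)\pi_k(t)&=b\,\pi_k(k/b)\,v(1-v)^{k-1}e^{kv/b}\\
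&\le\frac{b^2e^{1/24}}{e(b-1)k}\,\pi_k(k/b)\le0.67\,k^{-3/2}e^{-0.0827k}.
\end{aligned}
$$

The function $(k+1)(k+2)(k+3)k^{-3/2}e^{-0.0827k}$ is below $24.5$ at $k=13$ and $k=14$. Its logarithmic derivative is negative at $14$ and decreasing thereafter. Since $0.67\times24.5<17$, (S.1) follows.

*Step 3: $a=0$ and $t\le t_*:=k-\sqrt k$.* Now $V$ is binomial with parameters $n\ge k$ and $t/n$. Let $f(u)=-\log(1-u/n)$. Direct integration and the convexity of $f$ give

$$
\begin{aligned}
\log\frac{P(V=k)}{\pi_k(t)}&=\int_0^k\{f(u\wedge t)-f(\lfloor u\rfloor)\}\,du\\
&\le f'(t)\int_0^k(u\wedge t-\lfloor u\rfloor)\,du=f'(t)\,\frac{k-(k-t)^2}{2}\le0.
\end{aligned}
$$

For $j\ge k$ we also have $P(V=j+1)\le tP(V=j)/(j+1)$. Thus $P(V=j)\le\pi_j(t)$ for all $j\ge k$. Hence $h\le1/H_k(x)$, and (S.1) applies.

*Step 4: $a=0$ and $t>t_*$.* For fixed $n$, the ratio $h/t^k$ is nonincreasing in $t$. Indeed, it is constant if $n=k$, while for $n>k$ and $p=t/n$,

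$$
\frac{P(V\le k)}{(1-p)^{n-k}}=\sum_{j=0}^k\binom{n-k-1+j}{j}p^j .
$$

By Step 3, therefore,

$$
(x-c)h\le\frac{(k-ct)t^{k-1}}{t_*^kH_k(k/t_*)}.
$$

The numerator increases up to $t=(k-1)/c$ and then decreases. For $k\ge6$ we have $c\ge1+k^{-1/2}$, that is, $t_*\ge(k-1)/c$. The right-hand side is then at most its value at $t_*$, and (S.1) applies. For $k=2,3,4,5$, its maximum over all $t$ is less than $0.2846$, $0.1424$, $0.0708$ and $0.0379$, respectively. Each of these is less than $\epsilon_k$. ∎

### S.2. Proof of Proposition 3.2

For a finite multiset $\omega$ of times, let $f(\omega)=\max_{k\in\mathcal K}(\#\{t\in\omega:t\le k\}-b_k)$. Let $f_{<l}$ and $f_{\ge l}$ be the corresponding maxima over $k<l$ and $k\ge l$, with $\max\emptyset=-\infty$. Adding a point at $l$ increases $f$ by

$$
\min\{1,(f_{\ge l}-f_{<l}+1)^+\}.
$$

Adding any other point first cannot decrease $f_{\ge l}-f_{<l}$ or $f$. As $g$ is convex and nondecreasing, it cannot decrease the increment of $G=g\circ f$ either. Consequently,

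$$
G(\omega+\{l_1,\dots,l_n\})-G(\omega)\ge\sum_{j=1}^n\{G(\omega+\{l_j\})-G(\omega)\}.
$$

Replace one $T_i$ by a Poisson(1) number of independent copies of itself. Conditioning on the other points and taking expectations in the last display shows that $EG$ does not decrease. Once every $T_i$ has been replaced, the counts have the joint law of $(\Pi(EV(k)))_k$. Finally, $\Pi(EV(k))\le\Pi(u_k)$. ∎

### S.3. Proof of Theorem 4.1

The plan of conditioning on the false nulls and building the constant recursively from Poisson-type bounds follows [2]. The gain comes from using the conditional probability $P(V=k\mid V\le k)$ and from treating the first two steps together.

Fix the entry times of the false nulls. For $0\le j\le|\mathcal M_0|$, define

$$
r_j=\max\{0\le k\le M:N_1(k)+j\ge k\},\qquad V_j=N_0(r_j),\qquad\mu_j=EV_j,
$$

and let $J=\max\{j:V_j\ge j\}$. Since $N(r_J)\ge r_J$, we have $R\ge r_J$. Conversely, $j=N_0(R)$ satisfies $R\le r_j$, so $V_j\ge j$ and $j\le J$. Hence $R=r_J$ and $N_0(R)=V_J=J$.

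Put $w_j=j/\mu_j$, with $w_j=0$ if $\mu_j=0$. On $\{R\le K\}$ we have $\mathrm{FDP}\le qw_J$ almost surely, and this event is either empty or of the form $\{J\le k\}$. It therefore suffices to prove

$$
E(w_J;J\le k)\le c_kP(J\le k),\qquad1\le k\le|\mathcal M_0|.\tag{S.2}
$$

This inequality does not involve $q$. By approximation we may assume that each true null's entry time takes every possible value with positive probability.

*The case $k=1$.* For $i\in\mathcal M_0$, let $D_i$ be the event that $J=1$ after $T_i$ is replaced by $1$. It is independent of $T_i$, and

$$
P(J=1)=\sum_iP(T_i\le r_1)P(D_i).
$$

Fix an $i$ maximizing $P(D_i)$. Then $w_1P(J=1)\le P(D_i)\le P(J\le1)$.

*The case $k=2$.* Keep this $i$, and write

$$
B=I\{T_i\le r_2\},\quad V'=V_2-B,\quad F=EB,\quad\lambda=EV',\quad p_n=P(V'=n).
$$

Thus $\mu_2=F+\lambda$. Let $h_{bn}=P(J\le2\mid B=b,V'=n)$, which is nonincreasing in each index by Efron's result. Since $D_i\subseteq\{J\le2,V'=0\}$,

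$$
\begin{aligned}
\Delta&:=E(w_J;J\le2)-P(J\le2)\\
&\le(w_2-1)Fp_1h_{11}+(1-F)\{(w_2-1)p_2h_{02}-p_1h_{01}\}.
\end{aligned}
$$

If $\mu_2\ge2$, then $\Delta\le0$. Suppose $\mu_2<2$. Size-biasing $V'$ gives $2p_2\le\lambda(p_1+p_2)$, so $p_2\le\lambda p_1/(2-\lambda)$. The expression in braces is then at most

$$
p_1h_{01}\Big\{\frac{(w_2-1)\lambda}{2-\lambda}-1\Big\}=-\frac{2Fp_1h_{01}}{\mu_2(2-\lambda)}\le-\frac{Fp_1h_{11}}{\mu_2}.
$$

It follows that

$$
\Delta\le p_1h_{11}\frac{F(1-\lambda)}{F+\lambda}\le p_1h_{11}\frac{(1-\lambda)^+}{1+\lambda}.
$$

Also $P(J\le2)\ge(p_0+p_1)h_{11}$, and $p_1/(p_0+p_1)\le P(V'\ge1)\le\lambda$. Since $\lambda(1-\lambda)/(1+\lambda)\le3-2\sqrt2$, we obtain $\Delta\le(c_2-1)P(J\le2)$.

*The case $k\ge3$.* The indicator of $\{J\le k\}$ is nondecreasing in each entry time. By Efron's result, $P(J\le k\mid V_k=n)$ is nonincreasing in $n$. As $\{J=k\}=\{V_k=k,J\le k\}$, this gives

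$$
P(J=k)\le P(V_k=k\mid V_k\le k)\,P(J\le k).
$$

By induction and Proposition 3.1,

$$
E(w_J;J\le k)\le c_{k-1}P(J\le k)+(w_k-c_{k-1})P(J=k)\le c_kP(J\le k).\qquad∎
$$

### S.4. Proof of Proposition 4.1

The example extends the two-step example of [2]. Let $q=1/(10n)$ and $r_j=t_j/q$, where

$$
(t_1,\dots,t_6)=(1,\ 1.4,\ 2,\ 2.6,\ 3.2,\ 3.9).
$$

There are $r_6-6$ false nulls. They enter at deterministic times among the $r_j$, in such a way that $N_1(r_j)=r_j-j$. The true nulls are independent, as follows.

* One enters at $r_1$.
* One enters at $r_2$ or $r_3$, with probabilities $0.4$ and $0.2$.
* Each of $L$ others enters at $r_3,r_4,r_5,r_6$ with probabilities $0.4/L$, $0.6/L$, $0.6/L$, $0.7/L$.

All remaining probability is placed at $\infty$. Then $EN_0(r_j)=t_j$, so (2.3) holds. The variables $p_m=\min(1,qT_m/M)$ are compound $p$-values with these entry times.

Let $V_j=N_0(r_j)$. If $V_6\ge6$, then $R=r_6-6+V_6$. Otherwise $R=r_J$, with $J=\max\{j:V_j\ge j\}\in\{1,\dots,5\}$. Let $n,L\to\infty$, so that the last group contributes independent Poisson counts. Then $\mathrm{FDP}/q$ converges in law to the variable $Y$ equal to $V_6/3.9$ if $V_6\ge6$ and to $J/t_J$ otherwise.

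In the limit model, $P(J=j,V_6\le5)=e^{-2.3}a_jb_j$. Here $a_j$ is $P(V_j=j)$ and $b_j$ is the conditional probability that $V_l<l$ for all $l>j$, each with its exponential factor removed. Summing Poisson probabilities gives:

| $j$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $a_j$ | 0.4 | 0.272 | 0.366667 | 0.518827 |
| $b_j$ | 5.254167 | 2.965 | 1.7 | 1 |

Since $V_6$ is $1+\mathrm{Bernoulli}(0.6)+\mathrm{Poisson}(2.3)$, we have $EV_6=3.9$ and, to the digits shown,

$$
e^{2.3}P(V_6\le5)=8.439235,\qquad e^{2.3}E(V_6;V_6\le5)=28.76204.
$$

Therefore

$$
\begin{aligned}
EY&=1-\frac{E(V_6;V_6\le5)}{3.9}+P(V_6\le5)+e^{-2.3}\sum_{j=2}^5\Big(\frac j{t_j}-1\Big)a_jb_j\\
&>1+2.995\,e^{-2.3}>1.3002.
\end{aligned}
$$

Fatou's lemma completes the proof. ∎

### S.5. Proof of Theorem 4.2

We pass from the FDP to a crossing event for the true nulls, as in [13]. Let $y=q/\gamma$ and $V(j)=\#\{i\in\mathcal M_0:\lceil\gamma T_i\rceil\le j\}$, so that $EV(j)\le yj$. If $\mathrm{FDP}\ge\gamma$, then $j=N_0(R)\ge1$ satisfies $V(j)\ge j$. By Proposition 3.2,

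$$
P(\mathrm{FDP}\ge\gamma)\le E\max_{1\le j\le M}\{V(j)-j+1\}^+\le EW,\qquad W=\sup_{j\ge1}\{\Pi(yj)-j+1\}.
$$

The mean of $W$ is given by the Pollaczek–Khinchine calculation, which we recall. As $y<1$, the variable $W$ has exponential tails. It has the same law as $\xi+(W-1)^+$, where $\xi$ is Poisson($y$) and independent of $W$. Equating means gives $P(W\ge1)=y$. Equating second moments gives

$$
2EW-y=y+y^2+2y(EW-y).
$$

Hence $EW=\beta(y)$. ∎

### S.6. Proof of Theorem 4.3

(i) Let $a_n=2^n\cdot225/4$ and $d_n=1-0.3/\sqrt{a_n}$ for $n\ge0$. Then $\psi(s)=3s/5$ for $s\le a_0$, and $\psi(s)=s-3\sqrt s$ for $s\ge a_0$. With $Y=\mathrm{FDP}/q$, we show by induction that

$$
E(Y;qR\le a_n)\le d_nP(qR\le a_n).\tag{S.3}
$$

For large $n$ this gives the result. Since $d_0=(8/5)(3/5)$, the case $n=0$ is Theorem 4.1.

Assume (S.3), and let

$$
Z=\max_{a_n<qk\le a_{n+1}}\{N_0(k)-d_nqk\}^+,
$$

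with $Z=0$ if there is no such $k\le M$. This variable is nonincreasing in the true nulls' entry times, whereas $I\{qR\le a_{n+1}\}$ is nondecreasing. Harris's inequality, applied conditionally on the false nulls, gives

$$
E(Y-d_n;qR\le a_{n+1})\le\frac{E(Z;qR\le a_{n+1})}{a_n}\le\frac{EZ}{a_n}P(qR\le a_{n+1}).
$$

By Proposition 3.2, $EZ\le E\sup_{a_n\le s\le2a_n}\{\Pi(\psi(s))-d_ns\}^+$. Take $\theta=2/\sqrt{a_n}\le4/15$, so that $e^\theta-1-\theta\le0.55\theta^2$. If $\Pi(\psi(s))-d_ns>z$ at $s=va_n$ with $1\le v\le2$, then

$$
\theta\Pi(\psi(s))-(e^\theta-1)\psi(s)\ge\theta z+6\sqrt v-2.8v\ge\theta z+2.88.
$$

The process $\exp\{\theta\Pi(u)-(e^\theta-1)u\}$ is a martingale with mean one. So the probability that such an $s$ exists is at most $e^{-\theta z-2.88}$. Integrating over $z\ge0$,

$$
EZ/a_n\le0.03/\sqrt{a_n}<d_{n+1}-d_n.
$$

This proves (S.3) for $n+1$.

(ii) Let $\tilde\psi$ be the replacement function. For large $r$, put $n=\lfloor\tilde\psi(qr)\rfloor$ and $n'=\lfloor\tilde\psi(2qr)\rfloor-n$. Both equal $qr+o(\sqrt r)$.

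Let $n$ true nulls and $r-n$ false nulls enter at time $r$, and let $r-n'$ false nulls enter at time $2r$. Each of $2n'$ further true nulls independently enters at $2r$ with probability $1/2$, and otherwise never. Then $EN_0(k)\le\tilde\psi(qk)$ for all $k$.

Let $\xi$ be the number in the last group that enter. The FDP is $n/r$ if $\xi<n'$, and is $(n+\xi)/(2r+\xi-n')$ otherwise. Thus $\sqrt r(\mathrm{FDP}-q)$ is bounded below and converges in law to $(1-q)\sqrt{q/8}\,G^+$, with $G$ standard normal. By Fatou's lemma, $\mathrm{FDR}>q$ for large $r$. ∎

### S.7. Proof of Proposition 5.1

Write $s=s_k=\eta_{j,k}$. Since $0<qk<M$, we have $\alpha_k<1$ and $0<s<1$. Concavity gives $\rho_j'(s+)\le\rho_j'(s-)\le1/s$.

For $m\ne j$, multiply $1-\eta_{m,k}$ by $e^{-\varepsilon}$ and $1-\eta_{j,k}$ by $e^{\varepsilon}$. This preserves the constraint in (2.1). Letting $\varepsilon\downarrow0$, optimality gives

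$$
\rho_m'(\eta_{m,k}+)(1-\eta_{m,k})\le\rho_j'(s-)(1-s).
$$

As $\eta_{m,k}\le s$, we obtain $\rho_m'(\eta_{m,k}+)\le1/s$ for every $m$. By concavity,

$$
\sum_{m\in\mathcal M_1}\{\rho_m(\eta_{m,k+1})-\rho_m(\eta_{m,k})\}\le\frac1s\sum_{m\in\mathcal M}(\eta_{m,k+1}-\eta_{m,k})=\frac qs.\qquad∎
$$

### S.8. Proof of Theorem 5.1

We may assume $q\le1/100$. All implied constants are absolute. Put $K=\min(M,\lceil q^{-3}\rceil)$, and write $N_j(l,k]=N_j(k)-N_j(l)$. We have $EN_0(l,k]\le q(k-l)$. With $s_0=0$, we also have $0\le s_k-s_{k-1}\le q$.

*Step 1: many rejections.* The event $R>K$ is possible only if $K\ge q^{-3}$. Apply Proposition 3.2 and Doob's $L^2$ inequality on each block $(2^jK,2^{j+1}K]$. This gives

$$
E(\mathrm{FDP}-q;R>K)\le\sum_{j\ge0}\frac{2\sqrt{2^{j+1}qK}}{2^jK}\le10q^2.\tag{S.4}
$$

*Step 2: leaving one test out.* For $i\in\mathcal M_0$, let $N^{-i}$ count all entries except that of $i$. Let $R_i=\max\{k\le M:N^{-i}(k)+1\ge k\}$, so that $R_i\ge R$. The familiar identity $\{T_i\le R=k\}=\{T_i\le k=R_i\}$ (see, for example, [6]) gives

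$$
E(\mathrm{FDP};R\le K)=\sum_{i\in\mathcal M_0}E(\eta_{i,R_i}/R_i;\ R_i\le K).\tag{S.5}
$$

Let $U_i$, $U$ and $U_i'$ be the largest $k\le K$ satisfying, respectively,

$$
N^{-i}(k)+1\ge k,\qquad N(k)+1\ge k,\qquad N^{-i}(k)+2\ge k.
$$

Then $1\le U_i\le U\le U_i'$, and $U_i=U$ if $T_i>U_i'$. Hence

$$
\frac{\eta_{i,U_i}}{U_i}\le\frac{\eta_{i,U}}U+I\{T_i\le U_i'\}\frac{\eta_{i,U_i}}{U_i}\Big(1-\frac{U_i}{U_i'}\Big).
$$

On $\{R_i\le K\}$ we have $R_i=U_i$ and $R\le K$. Also $\sum_i\eta_{i,U}/U\le q$, and $(U_i,U_i')$ is independent of $T_i$. Therefore

$$
E(\mathrm{FDP}-q;R\le K)\le E\sum_{i\in\mathcal M_0}\frac{\eta_{i,U_i}}{U_i}\,s_{U_i'}\Big(1-\frac{U_i}{U_i'}\Big).\tag{S.6}
$$

The sum $\Theta=\sum_{i\in\mathcal M_0}\eta_{i,U_i}/U_i$ satisfies

$$
\Theta\le qK,\qquad E(\Theta\mid T_m,\ m\in\mathcal M_1)\le3q.\tag{S.7}
$$

The first bound is immediate. For the second, the terms with $U_i=K$ sum to at most $q$. Now replace every entry time exceeding $K$ by $\infty$. In this modified model $R_i=U_i$ whenever $U_i<K$. So, by (S.5) and Theorem 4.1, the other terms have total conditional mean at most $1.6q$.

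*Step 3: a long gap needs many false nulls.* Call $(k,u)$ *crowded* if $32\le u\le k\le K$ and

$$
N_1(k-v,k]\ge v/2\qquad\text{for all }32\le v\le u.
$$

Let $Z$ be the maximum of $s_ku/k$ over crowded pairs, or $0$ if there are none. It depends only on the false nulls.

Let $\mathcal G$ be the event that $N_0(k-v,k]<v/4$ whenever $32\le v\le k\le K$. By Chernoff's bound,

$$
P(\mathcal G^c)\le K\sum_{v\ge32}(4eq)^{v/4}=O(q^5).
$$

Take $k=U_i'$ and $u=U_i'-U_i$. For $1\le v\le u$, the maximality of $U_i$ gives $N^{-i}(k-v)\le N^{-i}(k-v+1)\le k-v-1$. Since $N^{-i}(k)\ge k-2$, at least $v-1$ entries occur in $(k-v,k]$. On $\mathcal G$, it follows that either $u<32$ or $(k,u)$ is crowded. As $s_k\le qk$, in both cases $s_ku/k\le32q+Z$. Combining this with (S.4), (S.6) and (S.7),

$$
\mathrm{FDR}\le q+3q\,EZ+O(q^2).\tag{S.8}
$$

*Step 4: bounding $EZ$.* Let $\tau_n=\min\{k:s_k\ge2^nq\}$. By Proposition 5.1, the expected number of false nulls entering at any one time after $\tau_n$ is at most $2^{-n}$.

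Consider a crowded pair with $s_k\ge64q$. Choose $n$ with $2^{n+1}q\le s_k<2^{n+2}q$, so that $5\le n\le\log_2(1/q)$. Since $s_{\tau_n}<(2^n+1)q$, we have $\ell:=k-\tau_n\ge2^n$. The number $v=\min(u,\ell)$ satisfies $v\ge32$ and $u/k\le v/\ell$. Hence

$$
Z\le64q+4q\max_{n,\ell,v}Y_{n\ell v},\qquad
Y_{n\ell v}=\frac{2^nv}{\ell}\,I\{N_1(\tau_n+\ell-v,\tau_n+\ell]\ge v/2\},
$$

where the maximum is over $5\le n\le\log_2(1/q)$, $2^n\le\ell\le K-\tau_n$ and $32\le v\le\ell$.

If the data are independent, use $y\le1+y^2$ and Chernoff's bound to get

$$
E\max Y_{n\ell v}\le1+\sum_{n\ge5}\sum_{\ell\ge2^n}\frac{4^n}{\ell^2}\sum_{v\ge32}v^2(2e\,2^{-n})^{v/2}=O(1).
$$

Thus $EZ=O(q)$, and (S.8) gives (i).

Under Condition (I) alone, for each $n$,

$$
\max_{\ell,v}Y_{n\ell v}\le2^{n+1}\sum_{l=1}^{K-\tau_n}\frac{N_1(\tau_n+l-1,\tau_n+l]}{l}.
$$

The right-hand side has mean at most $2(1+\log K)$. Summing over $n$ gives $EZ=O(q\log^2(1/q))$, and (S.8) gives (ii). ∎

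### S.9. Proof of Theorem 5.2

In both parts, $X_m$ is uniform on $[0,1]$ under $H_{m0}$ and has a positive nonincreasing step density $f_m$ under $H_{m1}$. Thus $\delta_m(\eta)=I\{X_m\le\eta\}$.

In the variables $-\log(1-\eta_m)$, problem (2.1) is separable and strictly concave, with a linear constraint. The marginal return of test $m$ is $f_m(\eta_m)(1-\eta_m)$. As $\alpha$ grows, additional size therefore always goes to the tests with the largest marginal return. The resulting sizes are continuous and nondecreasing.

Call a test *weak* if its density is $3/2$ on $[0,1/2]$ and $1/2$ elsewhere.

(i) For $b\le0.3$, let $f_1=\frac12+\frac1{2b}I_{[0,b]}$, and let all other tests be weak. The return of test 1 exceeds $3/2$ up to size $b$, and is below $1/2$ afterwards. A weak test has return between $3/4$ and $3/2$ up to size $1/2$. So for $k=1,2$ we have $\eta_{1,k}=\min(qk,b)$, and the other tests share the remainder equally.

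Let all nulls be true. For $M=2$ and $b=3q/2$, the two size vectors are $(q,0)$ and $(3q/2,q/2)$. The FDR is $P(R\ge1)=q+q^2/4$.

For $b=q$, there is a rejection if $T_1=1$ or if two weak tests enter at time 2. As $M\to\infty$, the probability of this event tends to

$$
q+(1-q)\{1-(1+q)e^{-q}\}\ge q+(1-q)(q^2/2-q^3/3)>q+q^2/2-q^3.
$$

(ii) Fix a small absolute constant $\tau>0$. Let $n$ be the largest integer with $\tau^{6^n}\ge q$, so that $n$ has order $\log\log(1/q)$. Put $t_j=\tau^{6^{n-j}}$ and $p_j=q/(512t_j)$ for $1\le j\le n$. We build $n$ stages, each of which adds a constant multiple of $q^2$ to the FDR.

*The tests.* In stage $j$ write $t=t_j$ and $p=p_j$, and note that $q\le t^6$. The stage has two true nulls $i,i'$ and two groups of $A$ and $B$ false nulls, where $A=\lceil(t^3+t^5)/q\rceil$. The alternative densities begin with the following steps.

| Order | Test | Length | Height |
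|---|---|---|---|
| 1 | $i$, first step | $t^3$ | $1/(2t^3)$ |
| 2 | each of the $A$ false nulls | $8t^3p$ | $1/(8t^3)$ |
| 3 | $i$, second step | $t-t^3$ | $1/(4t)$ |
| 4 | $i'$ | $\ell$ | $1/(16t)$ |
| 5 | each of the $B$ false nulls | $64tp=q/8$ | $1/(64t)$ |

Each density is constant on the rest of $[0,1]$, where its value lies in $(0,1)$.

Choose the integer $B$ and the length $\ell\in[t/4,t/4+q]$ so that the listed steps of stages $1,\dots,j$ have total length $qr$, where $r=A+B+2$. This is possible because raising $B$ by one raises the required $\ell$ by $7q/8$. By induction over the stages, $qr=10t/7+O(t^3)\le2t$, and the earlier stages have total length at most $2t^6$. Finally, double the number of tests by adding weak true nulls.

Successive listed heights fall by a factor of at least 4, and the last is at least 6. The steps are therefore filled in the listed order, stage by stage. The remaining size, up to time $M$, goes to the weak tests, since each receives at most $2q$ and so keeps a return above 1. In each stage, rows 1 and 2 are filled by time $A$, and row 5 is completed exactly at time $r$.

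*The joint law.* Take disjoint events $E_j$ of probability $p_j$, independent of the true nulls. Off $E_j$, the false nulls of stage $j$ are uniform outside their listed steps, so they never enter. On $E_j$ they are uniform on their listed steps. On this event the group of $B$ is arranged to have one observation in each of $B$ equal subintervals of its step, in random order. All marginal laws are then as required. On $E_j$, exactly $\{B-8(r-k)\}^+$ members of this group have entered by time $k\le r$.

*The FDR.* Off $\bigcup_jE_j$ no false null enters, and a true null enters at time 1 with probability $q$. The conditional FDR there is at least $q$.

On $E_j$, consider two disjoint events. The first is that $X_i\le t^3$, no other true null enters by time $r$, and fewer than $u$ true nulls enter in $(r,r+u]$ for every $u\ge1$. By Chernoff's bound its probability is at least $t^3\{1-\ell-O(t^6)\}$. On this event $N(A+1)=A+1$ and $N(k)<k$ for all $k>A+1$. Hence $\mathrm{FDP}=1/(A+1)$.

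The second event is that $X_i\le t$ and $X_{i'}\le\ell$. It has probability $t\ell$, and on it $R\ge r$ and $\mathrm{FDP}\ge2/r$.

Together these give

$$
E(\mathrm{FDP}\mid E_j)\ge q\{1-\ell+\tfrac75\ell-O(t^2)\}\ge q(1+t_j/20),
$$

provided $\tau$ is small enough. Therefore

$$
\mathrm{FDR}\ge q+\sum_{j=1}^n\frac{qp_jt_j}{20}=q+\frac{nq^2}{10240}.\qquad∎
$$
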